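\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\def\H{\mathcal H}
\def\S{\mathcal S}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\Ia{\mathcal I_\alpha}
\def\FaQ{\mathcal F_{\alpha,Q}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ges{\gtrsim}

\title[The critical charge under strong capacitary repulsion]{The critical charge for an isoperimetric problem with strong capacitary repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study drops of fixed volume in $\R^N$ whose energy is the sum of the perimeter and a Riesz capacitary term of order $\alpha\in(0,1)$. For $N=2$ and $\alpha\ge1/2$, and for every $N\ge3$ when $\alpha$ is close to $1$, we solve the problem for all charges. The ball is the only minimizer up to an explicit critical charge, no minimizer exists above it, and every generalized minimizer is a finite family of balls. The critical charge corresponds to fission into two balls, which may have different radii. For all $N\ge2$ and $\alpha\in(0,1)$ we also prove that the ball is the only minimizer below an explicit charge, which is optimal up to a dimensional factor.
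\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns a model for a conducting liquid drop, held together by surface tension and pulled apart by a charge which moves freely inside it. Goldman, Novaga and Ruffini \cite{GNR} showed that if the repulsion is strong at short distances, then a weakly charged drop is round. We ask how much charge a round drop can carry, and what happens beyond that value.

Let us describe the model. For $N\ge2$, $\alpha\in(0,N)$, $Q>0$ and a compact set $E\subset\R^N$, put
\[
I_\alpha(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^{N-\alpha}},\qquad
\Ia(E)=\inf_{\mu(E)=1}I_\alpha(\mu),\qquad
\FaQ(E)=P(E)+Q^2\Ia(E),
\]
where $\mu$ is a probability measure and $P$ is the perimeter. Let $\S$ be the class of compact sets with $P(E)=\H^{N-1}(\partial E)<\infty$, identified up to Lebesgue null sets. Writing $\omega_N=|B_1|$, the problem is
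\begin{equation}\label{prob}
\min\{\FaQ(E)\ :\ E\in\S,\ |E|=\omega_N\}.
\end{equation}

For $\alpha>1$ there is never a minimizer \cite{GNR15}. For $\alpha\le1$, the main theorem of \cite{GNR} says that balls are the only minimizers when $Q$ is below a non-explicit constant. The same paper proves nonexistence for large $Q$ when $N=2$, and conjectures it for $N\ge3$. The endpoint $\alpha=1$, where capacity and perimeter scale in the same way, is now understood for all charges. This is due to Muratov, Novaga and Ruffini \cite{MNR} in the plane and to Luo and Shi \cite{LS} for $N\ge3$. For $\alpha<1$, Luo and Shi list as open, even for $N=3$, whether minimizers cease to exist as soon as the ball ceases to be one. To our knowledge the critical charge was not known for any $N\ge 2$ and $\alpha<1$.

The analogous question for Gamow's model, where the charge is uniform, was recently answered for the kernel $|x|^{-1}$ by Chodosh and Gianocca \cite{CG} in $\R^3$ and by Luo and Wei \cite{LW} in $\R^2$. Gao and Zhang \cite{GZ} extended the result of \cite{CG} to nearby exponents.

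\subsection{Main results}
From now on $\alpha\in(0,1)$. We measure the charge by
\begin{equation}\label{def:q}
q=\frac{Q^2\,\Ia(B_1)}{N\omega_N},\qquad\text{where}\qquad
\Ia(B_1)=\frac{\Gamma(\frac\alpha2)\,\Gamma(1+\frac{N-\alpha}2)}{\Gamma(\frac N2)}.
\end{equation}
The ball does at least as well as every pair of infinitely distant balls exactly when $q\le q_*$, where
\begin{equation}\label{def:qstar}
q_*=\min_{0<t\le\frac12}\ \frac{\sigma_1(t)-1}{1-\sigma_\alpha(t)^{-1}},\qquad
\sigma_a(t)=t^{1-\frac aN}+(1-t)^{1-\frac aN}.
\end{equation}
The minimum is attained because the quotient diverges as $t\to0$. Our main result identifies $q_*$ as the critical charge. It also describes the generalized minimizers, in which the drop may split into infinitely distant pieces (see Section \ref{sec:gen}).

\begin{theorem}\label{thm:main}
For every $N\ge2$ there is $\alpha_N\in(0,1)$, with $\alpha_2=1/2$, such that the following holds for $\alpha\in[\alpha_N,1)$.
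\begin{enumerate}
\item[(i)] If $q\le q_*$, the minimizers of \eqref{prob} are exactly the balls.
\item[(ii)] If $q>q_*$, problem \eqref{prob} has no minimizer.
\item[(iii)] For every $q>0$, every generalized minimizer is a finite family of balls.
\end{enumerate}
\end{theorem}

In this range of exponents, the theorem answers the question of \cite{LS} and proves the nonexistence conjecture of \cite{GNR} with the optimal constant. In contrast with the results on Gamow's model quoted above, the first fission need not be symmetric: the optimal $t$ in \eqref{def:qstar} tends to $0$ as $\alpha\to1$ (Remark \ref{rem:asym}).

For $N\ge3$ the number $\alpha_N$ comes from a compactness argument, and we do not know whether Theorem \ref{thm:main} holds for all $\alpha\in(0,1)$. In the full range we determine the threshold for minimality of the ball up to a dimensional factor. Set
\begin{equation}\label{def:theta}
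\theta=\frac{N-\alpha}{N-1}\cdot\frac{A_1-1+(N-2)(A_2-1)}{A_1},\qquad
A_1=\fint_{\partial B_1}|x_N|^{-\alpha},\qquad
A_2=\fint_{B^{N-1}}(1-|w|^2)^{-\frac\alpha2},
\end{equation}
where $B^k$ is the unit ball of $\R^k$. For instance, $\theta=\frac{\alpha(3-\alpha)(3-2\alpha)}{2(2-\alpha)}$ if $N=3$.

\begin{theorem}\label{thm:explicit}
Let $N\ge2$ and $\alpha\in(0,1)$. Every $E\in\S$ with $|E|=\omega_N$ satisfies
\begin{equation}\label{eq:linear}
\frac{\Ia(B_1)}{\Ia(E)}-1\le\theta\left(\frac{P(E)}{P(B_1)}-1\right).
\end{equation}
Consequently, if $q\le1/\theta$, the minimizers of \eqref{prob} are exactly the balls.
\end{theorem}

The ball is never a minimizer for $q>q_*$. Moreover $\theta q_*\le C(N)$, and $\theta q_*\to1$ as $\alpha\to1$ (Remark \ref{rem:asym}). The proof of Theorem \ref{thm:explicit} needs no existence or regularity theory. It starts from the observation that the capacity of a set is bounded by the average capacity of its sections, with equality for balls. For lines and $\alpha=1$ this is Mattila's projection inequality \cite{Mat90}, on which \cite{LS} is based. For $\alpha<1$ it leads to the chord integral which also appears in recent work on the fractional perimeter in dimensions two and three \cite{FI,LYYYZ,FLZ}. We estimate this integral by a transport argument in the spirit of Knothe and Gromov.

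The key to Theorem \ref{thm:main} is a stronger inequality for connected planar sets. In the statement, $v$, $p$ and $c$ denote the area, the perimeter and the capacity $1/\Ia$, each divided by its value on the unit disk. Indecomposability is the measure-theoretic form of connectedness, recalled in Section \ref{sec:not}.

\begin{theorem}\label{thm:planar}
Let $\alpha=2s\in[1/2,1)$, and let $S\subset\R^2$ be a bounded indecomposable set of finite perimeter and positive area. Then
\begin{equation}\label{eq:planar}
c(S)\le\rho^{-\alpha}\left[(1-s)^2v(S)+2s(1-s)\,\rho\,p(S)+s^2\rho^2\right]
\qquad\text{for } 0<\rho\le\sqrt{v(S)}.
\end{equation}
\end{theorem}

Equality holds for the disk of radius $\rho$. We prove \eqref{eq:planar} by applying the method of parallel sets of Payne and Weinberger \cite{PW} to the Caffarelli--Silvestre extension \cite{CS}. Parallel bodies of convex sets are also used, for the fractional perimeter, in \cite{LYYYZ}.

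For $N=2$, Theorem \ref{thm:main} follows quickly from \eqref{eq:planar}. For $N\ge3$ we reduce to nearly spherical sets, as in \cite{CL,GNR}. There are two obstacles. First, the charge is not small, so the isoperimetric inequality does not place a minimizer near a ball. We find a ball by applying \eqref{eq:planar} to the plane sections of the minimizer. Second, the density estimates of \cite{GNR} degenerate as $\alpha\to1$ unless the charge is small. We recover them from the fact that the ball just found screens the charge in its neighborhood.

\medskip
Section \ref{sec:not} fixes the notation. Theorem \ref{thm:explicit} is proved in Section \ref{sec:explicit} and Theorem \ref{thm:planar} in Section \ref{sec:plane}. We show that the pieces of a generalized minimizer are balls in Section \ref{sec:plane} for $N=2$ and in Section \ref{sec:high} for $N\ge3$. Section \ref{sec:end} completes the proof of Theorem \ref{thm:main}.

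\section{Notation}\label{sec:not}
We put $\beta=1-\alpha$ and $s=\alpha/2$. The notation $A\les B$ means $A\le CB$ with $C$ depending only on $N$. Let $\A$ be the class of bounded sets of finite perimeter, modulo null sets, and let $\partial^*E$ denote the reduced boundary. Each $E\in\A$ is an $L^1$ limit of uniformly bounded smooth sets, and also of polyhedra, with convergence of the perimeters \cite{Maggi}.

A set is \emph{indecomposable} if it has no partition into two sets of positive measure whose perimeters add up to its own. Every set in $\A$ has a partition into at most countably many indecomposable \emph{components} whose perimeters add up to its own \cite{ACMM}.

\subsection{Fractional capacities}
In this subsection $N\ge1$. For $E\in\A$ we set
\[
v(E)=\frac{|E|}{\omega_N},\qquad p(E)=\frac{P(E)}{N\omega_N},\qquad
c(E)=\Ia(B_1)\sup_f\frac{(\int f)^2}{I_\alpha(f)},
\]
where $f$ ranges over the bounded nonnegative functions vanishing a.e.\ outside $E$, and $c(E)=0$ if $|E|=0$. The value of $\Ia(B_1)$ in \eqref{def:q} comes from the equilibrium density of the ball, which is a multiple of $(1-|x|^2)^{-s}$ \cite{Landkof}. Optimizing over multiples of $f$ gives
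\begin{equation}\label{eq:dual}
M_N\,c(E)=\sup_fJ_N(f),\qquad J_N(f)=2\int f-\frac{I_\alpha(f)}{N\omega_N},\qquad
M_N=\frac{2\pi^{N/2}}{\Gamma(s)\Gamma(1+\frac N2-s)}.
\end{equation}

\begin{lemma}\label{lem:basic}
The function $c$ is monotone, homogeneous of degree $N-\alpha$, lower semicontinuous in $L^1$ and countably subadditive. If $E$ and $F$ are disjoint and have positive measure, then $c(E\cup F)<c(E)+c(F)$. If $E$ is compact and $\H^{N-1}(\partial E)<\infty$, then $c(E)=\Ia(B_1)/\Ia(E)$.
\end{lemma}
\begin{proof}
The first two properties are clear. Semicontinuity along $E_n\to E$ follows by testing with $f\chi_{E_n}$. Subadditivity follows from $J_N(\sum f_i)\le\sum J_N(f_i)$. For two sets, the gap in this inequality is at least a positive constant times $\int f_1\int f_2$. Both masses stay away from zero when $f_1$ and $f_2$ are almost optimal, so subadditivity is strict.

Finally, a measure of finite energy does not charge a set of finite $\H^{N-1}$ measure \cite[Theorem 8.7]{Mattila}. In computing $\Ia(E)$ we may therefore use measures with compact support in the interior of $E$. Mollifying such a measure does not increase its energy.
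\end{proof}

We shall use the following facts from \cite{Landkof}. A compact set $K$ carries a measure $\nu_K$ of finite energy and mass $1/\Ia(K)$ whose potential $u_K=|\cdot|^{\alpha-N}*\nu_K$ satisfies $u_K\le1$ everywhere, and $u_K=1$ on $K$ outside a set of zero capacity. Moreover, for all $y$ and all $\rho>0$,
\begin{equation}\label{eq:mean}
u_K(y)\ge\int_{|z|>1}u_K(y+\rho z)\,\pi_\alpha(z)\,dz,\qquad
\pi_\alpha(z)=\frac{\Gamma(N/2)\sin(\pi s)}{\pi^{1+N/2}\,(|z|^2-1)^{s}\,|z|^N},
\end{equation}
and $\pi_\alpha$ is a probability density on $\{|z|>1\}$.

\subsection{Generalized minimizers and optimal sets}\label{sec:gen}
A \emph{generalized set} is a finite or countable family of sets of $\S$ of positive measure, thought of as infinitely far apart. We extend $v$, $p$ and $c$ to families by summation. After the charge is optimally distributed among the pieces, the energy defined in \cite{GNR} equals $N\omega_N(p+q/c)$. A \emph{generalized minimizer} is a minimizer of $p+q/c$ among generalized sets with $v=1$.

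By \cite[Theorem 3.11]{GNR}, a generalized minimizer exists for every $\alpha\in(0,1)$ and $q>0$. Its energy equals the infimum in \eqref{prob}, as one sees by keeping finitely many pieces, placing them far apart and rescaling. In particular, a minimizer of \eqref{prob} is a generalized minimizer.

\begin{definition}\label{def:opt}
A set $E\in\S$ of positive measure is \emph{optimal} if there are $q>0$ and $b\ge0$ such that
\begin{equation}\label{eq:opt}
p(E)+\frac q{b+c(E)}\le p(F)+\frac q{b+c(F)}
\end{equation}
for every finite family $F$ of sets of $\A$ with $v(F)=v(E)$.
\end{definition}

This notion is invariant under rigid motions and dilations. By smooth approximation and Lemma \ref{lem:basic}, each piece of a generalized minimizer is optimal. Here $b$ is the total capacity of the other pieces, which is finite by \eqref{eq:rough} below. Optimal sets are indecomposable, since otherwise separating two parts would preserve $p$ and strictly increase $c$.

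\section{Minimality of the ball below an explicit charge}\label{sec:explicit}

\subsection{Slicing the capacity}
In the next lemma, the capacity of a section is computed in dimension $k$ with the same $\alpha$.

\begin{lemma}\label{lem:slice}
Let $1\le k<N$ and $E\in\A$. Averaging over the $k$-dimensional subspaces $V$ of $\R^N$, we have
\begin{equation}\label{eq:slice}
c(E)\int_{B^{N-k}}(1-|z|^2)^{\frac{k-\alpha}2}dz\le\fint\int_{V^\perp}c\big(E\cap(z+V)\big)\,dz\,dV.
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates,
\[
\frac{I_\alpha(f)}{N\omega_N}=\int_{\R^N}f(x)\fint_{\partial B_1}\int_0^\infty f(x+r\omega)\,r^{\alpha-1}\,dr\,d\omega\,dx.
\]
We may average first over the unit vectors of $V$ and then over $V$. Hence
\[
J_N(f)=\fint\int_{V^\perp}J_k(f|_{z+V})\,dz\,dV.
\]
We conclude by \eqref{eq:dual}, since the integral on the left of \eqref{eq:slice} equals $M_N/M_k$.
\end{proof}

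Put $m=N-1$, and write $\rho=|w|$ and $h=\sqrt{1-\rho^2}$ for $w\in B^m$. For a direction $e$ and a.e.\ $z\in e^\perp$, the line $z+\R e$ meets $E$ in $n(z)$ intervals of total length $2\ell(z)$. By subadditivity and concavity, this section has capacity at most $n^\alpha\ell^\beta$. Therefore
\begin{equation}\label{eq:lines}
c(E)\int_{B^m}h^\beta\le\fint_{\partial B_1}\int_{e^\perp}n^\alpha\ell^\beta\,dz\,de.
\end{equation}
We have $n^\alpha\ell^\beta\le n+\ell$. Also $\fint\int n=\omega_mp(E)$ by Crofton's formula, and $\int\ell=v(E)\int_{B^m}h\le\omega_mv(E)$. This gives the rough bound
\begin{equation}\label{eq:rough}
c(E)\le C_\alpha\big(p(E)+v(E)\big),\qquad C_\alpha=\Big(\fint_{B^m}h^\beta\Big)^{-1}.
\end{equation}
Note that $C_\alpha\les1$, and that $C_\alpha\to1$ as $\alpha\to1$.

\subsection{Comparison with an anisotropic perimeter}
To obtain a bound which is exact for the ball, we compare the inner integral in \eqref{eq:lines} with a perimeter adapted to $e$. For $\rho\in(0,1)$ define
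\begin{gather*}
H(\rho)=\beta\big(h^{-\alpha}-1+(m-1)(A_2-1)\big),\\
R(\rho)=\rho^{1-m}\int_0^\rho\tau^{m-1}H(\tau)\,d\tau,\qquad
Z(\rho)=\int_\rho^1\frac{\tau R'(\tau)}{h(\tau)}\,d\tau.
\end{gather*}
Since $H$ is nonnegative and increasing, so is $R/\rho$, and $R(1)=\frac1m\fint_{B^m}H=\beta(A_2-1)$. Thus
\begin{equation}\label{eq:RZ}
R'=H-(m-1)\frac R\rho\ge\beta(h^{-\alpha}-1)\ge0,\qquad Z\ge h^\beta-\beta h\ge\alpha h^\beta.
\end{equation}
Let $G=hR'+\alpha h^\beta-Z$. Substituting the formula for $R'$ and using $Z'=h'R'$, we find
\begin{equation}\label{eq:G}
\rho G'=-(m-1)h\Big(R'-\frac R\rho\Big)\le0,\qquad G(1)=0,\qquad\text{hence}\quad G\ge0.
\end{equation}
For $\xi'\in e^\perp$ and $t\in\R$ set
\[
\phi_e(\xi'+te)=\max_{0\le\rho\le1}\big(R(\rho)|\xi'|+Z(\rho)|t|\big),\qquad
P_e(E)=\frac12\int_{\partial^*E}\phi_e(\nu_E)\,d\H^{N-1}.
\]
If $(|\xi'|,|t|)=(\rho_0,h(\rho_0))$, the maximum is attained at $\rho_0$, because $R'\ge0$ and $Z'=-\rho R'/h$.

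\begin{proposition}\label{prop:direction}
Let $E$ be a bounded polyhedron with $v(E)=1$ and no face parallel to $e$. Then
\[
\int_{e^\perp}n^\alpha\ell^\beta-\int_{B^m}h^\beta\le P_e(E)-P_e(B_1).
\]
\end{proposition}
\begin{proof}
The function $\ell$ is Lipschitz with compact support. Let $\ell^*(r)$ be the profile of its symmetric decreasing rearrangement. Since $v(E)=1$, the relation
\[
\ell^*(r)\,r^{m-1}dr=h\,\rho^{m-1}d\rho,\qquad r(0)=0,
\]
defines an increasing $C^1$ bijection $r(\rho)$ from $(0,1)$ onto $\{r>0:\ell^*(r)>0\}$. The ratio $r/\rho$ is bounded above and away from zero, and $r'/h$ is bounded away from zero.

Write $\ell=\ell^*(|T|)$, where $T$ is a measure preserving map from $\{\ell>0\}$ to a centered ball \cite{Ryff}. To each $z$ we attach the value $\rho(z)$ with $r(\rho(z))=|T(z)|$. In this way $h$, $R$ and $Z$ become functions of $z$. Outside countably many level sets of $\ell$, they depend only on $\ell(z)$.

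Above $z$, the boundary of $E$ consists of $2n(z)$ graphs. Hence
\[
P_e(E)\ge\int_{\{\ell>0\}}\big(nZ+R|\nabla\ell|\big).
\]
By the coarea formula and the isoperimetric inequality, $\int R|\nabla\ell|$ does not increase under rearrangement. Integrating by parts in $r$ and changing variables, we get
\[
\int R|\nabla\ell|\ge\int_{B^m}h\Big(\frac{R'}{r'}+(m-1)\frac Rr\Big)dw.
\]
Young's inequality gives $n^\alpha\ell^\beta\le\alpha nh^\beta+\beta\ell h^{-\alpha}$, and $\int\ell h^{-\alpha}dz=\int_{B^m}h^\beta dw$. Since $n\ge1$ and $Z\ge\alpha h^\beta$, we obtain
\begin{multline}\label{eq:Phi}
P_e(E)-\int n^\alpha\ell^\beta+\beta\int_{B^m}h^\beta\\
\ge\Phi(r):=\int_{B^m}\Big[(Z-\alpha h^\beta)\,r'\Big(\frac r\rho\Big)^{m-1}+\frac{hR'}{r'}+(m-1)\frac{hR}r\Big]dw.
\end{multline}
For $B_1$ in place of $E$ we have $r(\rho)=\rho$, and each step is an equality. It therefore suffices to show that $\Phi(r)\ge\Phi(\mathrm{id})$.

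Let $\zeta=\log(r/\rho)$. We apply $x\ge1+\log x$ in each of the three terms of $\Phi$, whose coefficients are nonnegative by \eqref{eq:RZ}. In view of \eqref{eq:G}, this yields
\[
\Phi(r)-\Phi(\mathrm{id})\ge-\int_{B^m}\big[G\log r'+\big((m-1)G+\rho G'\big)\zeta\big]dw.
\]
Now $G\ge0$ and $\log r'=\zeta+\log(1+\rho\zeta')\le\zeta+\rho\zeta'$. So the right-hand side is at least $-m\omega_m\int_0^1(\rho^mG\zeta)'\,d\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We first compute $P_e(B_1)=\int_{B^m}(Z+\rho R/h)$. Integration by parts on $B^m$ gives
\[
m\int Z=\int\frac{\rho^2R'}h,\qquad\int\frac{\rho R}h=\int hH,\qquad(N-\alpha)\int h^\beta=\beta\int\frac{h^{-\alpha}}h.
\]
The first two identities and \eqref{eq:RZ} show that $mP_e(B_1)=\int H/h$. Since $dw/h$ is the surface measure of the hemisphere, the third one then gives $P_e(B_1)=\theta\int_{B^m}h^\beta$.

By rotation invariance, $\fint P_e(E)\,de=p(E)P_e(B_1)$. Thus \eqref{eq:lines} and Proposition \ref{prop:direction} give $c\le1+\theta(p-1)$ for polyhedra with $v=1$. By approximation and Lemma \ref{lem:basic} this extends to all $E\in\A$ with $v=1$, which proves \eqref{eq:linear}.

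If $E$ is not a ball, then $p>1$ and so $1/c>1-\theta(p-1)$. For $q\le1/\theta$ it follows that $p+q/c>1+q$.
\end{proof}

\section{Rigidity of optimal sets in dimension $2$}\label{sec:plane}

\subsection{The extended potential of the ball}\label{sec:ext}
In this subsection $N\ge2$ is arbitrary. For a function $U$ on $\R^N\times(0,\infty)$ let
\[
\D(U)=\iint t^{\beta}|\nabla U|^2\,dx\,dt.
\]
By \cite{CS}, the capacity $1/\Ia(E)$ of a compact set is a constant multiple of the infimum of $\D(U)$ over the functions which are continuous up to $t=0$, equal $1$ on $E\times\{0\}$ and vanish at infinity. If $U_B$ is the minimizer for the unit ball, every such $U$ therefore satisfies
\begin{equation}\label{eq:test}
c(E)\le\D(U)/\D(U_B).
\end{equation}

To describe $U_B$, we write $r=|x|$ and use spheroidal coordinates
\[
r=\sqrt{(1+\xi^2)(1-\eta^2)},\qquad t=\xi\eta,\qquad\xi>0,\quad0<\eta<1.
\]
In these coordinates $dr^2+dt^2=(\xi^2+\eta^2)\big(\frac{d\xi^2}{1+\xi^2}+\frac{d\eta^2}{1-\eta^2}\big)$. For each direction $x/|x|$, the $\xi$-derivative thus contributes to $\D$ the density
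\begin{equation}\label{eq:density}
(\partial_\xi U)^2\,\xi^{\beta}(1+\xi^2)^{\frac N2}\,\eta^{\beta}(1-\eta^2)^{\frac N2-1}\,d\xi\,d\eta.
\end{equation}
By Cauchy--Schwarz along the $\xi$-lines, $U_B$ depends only on $\xi$, and $\partial_\xi U_B$ is a multiple of $\xi^{-\beta}(1+\xi^2)^{-N/2}$. We write $U_B=U_B(r,t)$.

Let $\EE$ denote the mean with respect to the probability measure $t^\beta|\nabla U_B|^2dx\,dt/\D(U_B)$. By \eqref{eq:density}, the variables $X=(1+\xi^2)^{-1}$ and $Y=1-\eta^2$ are independent, with Beta laws of parameters $(\frac N2-s,s)$ and $(\frac N2,1-s)$ respectively. Moreover,
\[
r^2=\frac YX,\qquad\kappa:=\frac{(\partial_rU_B)^2}{|\nabla U_B|^2}=\frac{(1-X)Y}{1-XY}.
\]
The moments of the Beta law give
\begin{equation}\label{eq:moments}
\EE[r^{-1}]=\frac{N-\alpha}{N-1},\qquad
\EE[r^{-2}]=\frac{(N-\alpha)^2}{N(N-2)}\quad(N\ge3),\qquad
\EE[\kappa r^{-2}]=\frac{\alpha(N-\alpha)}{2N}.
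\end{equation}
For the last identity, expand $(1-XY)^{-1}$ and sum over $j\ge0$ the terms
\[
\EE[(1-X)X^{j+1}]\,\EE[Y^j]=\frac{s(\frac N2-s)}{(\frac N2+j)(\frac N2+j+1)}.
\]

\subsection{Parallel sets}
Now let $N=2$. Then $r^2$ has density
\[
g(a)=(1-s)\,\EE\big[X(1-aX)^{-s}\chi_{\{aX<1\}}\big].
\]
This function is continuous and increasing on $[0,1)$, and $g(0)=(1-s)^2$. Hence
\[
W(\tau)=2g\big((1+\tau)^2\big)-2g(0)\chi_{\{\tau<0\}},\qquad\tau>-1,
\]
is nonnegative. We have $\int W=\EE[r^{-1}]-2g(0)$ and $\int(1+\tau)W=1-g(0)$, so that
\begin{equation}\label{eq:W}
\int_{-1}^\infty W\,d\tau=2s(1-s),\qquad\int_{-1}^\infty\tau W\,d\tau=s^2.
\end{equation}
The following tail estimate will take care of the holes of $S$.

\begin{lemma}\label{lem:tail}
Let $s\in[\frac14,\frac12)$ and $\tau_0=\frac{2s}{1-s}$. Then $\int(\tau-\tau_0)_+W\,d\tau\le s^2$.
\end{lemma}
\begin{proof}
With $r_0=1+\tau_0$, the integral equals $\EE[(1-r_0\sqrt{X/Y})_+]$. On $(0,r_0^{-2})$ the density of $X$ satisfies
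\[
\frac{\sin\pi s}\pi\,x^{-s}(1-x)^{s-1}\le s\,x^{-s}(1-r_0^{-2})^{s-1}.
\]
We integrate first in $X$ and then use $\EE[Y^{1-s}]\le(\EE Y)^{1-s}=(2-s)^{s-1}$. This bounds the integral by
\[
\frac{s\,\lambda(s)^{1-s}}{(1-s)(3-2s)},\qquad\lambda(s)=\frac1{(2-s)(r_0^2-1)}=\frac{(1-s)^2}{4s(2-s)}.
\]
It remains to check that $\lambda^{1-s}\le s(1-s)(3-2s)$ on $[\frac14,\frac12]$. The right-hand side is concave there, so it is at least $15/32$. The function $\lambda$ is decreasing, with $\lambda(\frac14)<\frac13$, $\lambda(\frac3{10})<\frac14$ and $\lambda(\frac13)=\frac15$. Hence
\[
\lambda^{1-s}\le\max\{3^{-7/10},4^{-2/3},5^{-1/2}\}<\tfrac{15}{32}.\qedhere
\]
\end{proof}

We use the following theorem of Sz.-Nagy \cite{Nagy}, see also \cite{Hartman}. Given a smooth Jordan curve of length $L$, for a.e.\ $\tau>0$ the set of interior points at distance $\tau$ from the curve has length at most $(L-2\pi\tau)_+$. The set of exterior points at distance $\tau$ has length at most $L+2\pi\tau$.

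\begin{proof}[Proof of Theorem \ref{thm:planar}]
{\bf Step 1:} Reductions. By scaling we may assume that $\rho=1\le v(S)$. We may also assume that $S$ is smooth and connected. Indeed, let $S_n\to S$ be smooth approximations with $P(S_n)\to P(S)$, and let $S_n'$ be a connected component of $S_n$ of largest area. The isoperimetric inequality gives $|S_n|\les|S_n'|^{1/2}P(S_n)$. Along a subsequence, $S_n'$ thus converges to a set $S'\subset S$ of positive area, and $P(S')+P(S\setminus S')\le P(S)$. By indecomposability $S'=S$, and then $P(S_n')\to P(S)$. Since $c$ is lower semicontinuous, it suffices to treat the sets $S_n'$, rescaled to have area $|S|$.

Let $2\pi p_0$ be the length of the outer boundary curve of $S$, and let $2\pi p_j$, $j\ge1$, be the perimeters of the holes. The isoperimetric inequality gives $p_0\ge1$. If $p_j\le\tau_0$, filling the $j$-th hole does not decrease $c$, and it changes the right-hand side of \eqref{eq:planar} by at most $(1-s)^2p_j^2-2s(1-s)p_j\le0$. So we may assume that $p_j>\tau_0$ for all $j\ge1$.

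{\bf Step 2:} The test function. Let $d$ be the signed distance from $\partial S$, negative in $S$. We use in \eqref{eq:test} the function
\[
U(x,t)=U_B\big((1+d(x))_+,t\big).
\]
By the definition of $g$, for a.e.\ $r$ we have
\[
\int_0^\infty t^\beta|\nabla U_B|^2(r,t)\,dt=\frac{\D(U_B)}\pi\,g(r^2).
\]
By Fatou's lemma, the inequality $\le$ holds at $r=0$. Since $|\nabla d|=1$ a.e., the coarea formula gives
\[
c(S)\le\frac1\pi\int_{\R^2}g\big((1+d)_+^2\big)\,dx=(1-s)^2v(S)+\int_{-1}^\infty W(\tau)\,\frac{\H^1(\{d=\tau\})}{2\pi}\,d\tau.
\]
We apply Sz.-Nagy's theorem to each boundary curve. As $p_0\ge1$, we get for a.e.\ $\tau>-1$
\[
\frac{\H^1(\{d=\tau\})}{2\pi}\le p_0+\tau+\sum_{j\ge1}(p_j-\tau)_+.
\]
By \eqref{eq:W}, the outer curve contributes $2s(1-s)p_0+s^2$ to the integral. For a hole we have $(p_j-\tau)_+\le p_j-\tau+(\tau-\tau_0)_+$. By \eqref{eq:W} and Lemma \ref{lem:tail}, it contributes at most $2s(1-s)p_j$. Summing over the curves proves \eqref{eq:planar}.
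\end{proof}

The choices $\rho=\sqrt v$ and $\rho=v/p$ in \eqref{eq:planar} give, respectively,
\begin{align}
c&\le1+2s(1-s)(p-1)\qquad\text{if }v=1,\label{eq:near}\\
c&\le p^\alpha v^\beta\Big(1-\frac1{16}\Big(1-\frac v{p^2}\Big)\Big),\label{eq:far}
\end{align}
where we used $s^2\ge1/16$.

\subsection{Comparison with equal disks}

\begin{proposition}\label{prop:rigid2}
If $N=2$ and $\alpha\in[1/2,1)$, every optimal set is a disk.
\end{proposition}
\begin{proof}
Suppose that $E$ is optimal with $v=1$ and $p>1$. Choose $n\ge1$ with $\sqrt n<p\le\sqrt{n+1}$, and write $p=\lambda\sqrt n+(1-\lambda)\sqrt{n+1}$. The family $F_n$ of $n$ equal disks with $v(F_n)=1$ has $p(F_n)=\sqrt n$ and $c(F_n)=n^s$. We claim that
\begin{equation}\label{eq:chord}
1/c>\lambda n^{-s}+(1-\lambda)(n+1)^{-s}.
\end{equation}
Since $y\mapsto y/(1+by)$ is concave and strictly increasing, \eqref{eq:chord} implies that $F_n$ or $F_{n+1}$ violates \eqref{eq:opt}. So it suffices to prove the claim.

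If $n=1$, then \eqref{eq:near} gives $1/c>1-2s(1-s)(p-1)$. The claim follows because, for $s\in[\frac14,\frac12]$,
\[
1-2^{-s}\ge s\log2-\tfrac12(s\log2)^2\ge s(0.69-0.25s)\ge0.83\,s(1-s)\ge2(\sqrt2-1)\,s(1-s).
\]
If $n\ge2$, then \eqref{eq:far} gives $1/c\ge\frac{33}{32}p^{-\alpha}$. By concavity of $x\mapsto x^\alpha$, the right-hand side of \eqref{eq:chord} is at most
\[
\Big(\frac\lambda{\sqrt n}+\frac{1-\lambda}{\sqrt{n+1}}\Big)^\alpha
=p^{-\alpha}\Big(1+\lambda(1-\lambda)\frac{(\sqrt{n+1}-\sqrt n)^2}{\sqrt{n(n+1)}}\Big)^\alpha
\le p^{-\alpha}\Big(1+\frac{(\sqrt3-\sqrt2)^2}{4\sqrt6}\Big).
\]
The last factor is smaller than $33/32$.
\end{proof}

\section{Rigidity of optimal sets in higher dimension}\label{sec:high}
Throughout this section $N\ge3$ and $\alpha\in[1/2,1)$.

\subsection{Nearly spherical sets}
An estimate of the following type, with an unspecified constant, is proved in \cite[Section 4]{GNR}. We need a constant smaller than one.

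\begin{lemma}\label{lem:fuglede}
There is $\eps_0(N)>0$ with the following property. Let $E$ be the set bounded by $\{(1+\varphi(\omega))\omega:\omega\in\partial B_1\}$, where $\|\varphi\|_{C^1}\le\eps_0$. If $v(E)=1$ and $E$ has barycenter $0$, then
\[
c(E)-1\le\Big(1-\frac1{2N}\Big)\big(p(E)-1\big).
\]
\end{lemma}
\begin{proof}
Let $\eps=\|\varphi\|_{C^1}>0$. With averages taken on $\partial B_1$, put
\[
\|\varphi\|^2=\fint(\varphi^2+|\nabla\varphi|^2),\qquad
\mathcal Q=\frac12\fint\big(|\nabla\varphi|^2-(N-1)\varphi^2\big).
\]
By \cite{Fuglede},
\begin{equation}\label{eq:fug}
\fint\varphi=-\frac{N-1}2\fint\varphi^2+O(\eps)\|\varphi\|^2,\qquad
p(E)-1=\mathcal Q+O(\eps)\|\varphi\|^2\ges\|\varphi\|^2.
\end{equation}
Let $\varrho(r,\omega)=r+\min\{r/\sqrt\eps,1\}\,\varphi(\omega)$. The map $r\omega\mapsto\varrho\,\omega$ is bi-Lipschitz and sends the unit ball onto $E$. Define $U(\varrho\,\omega,t)=U_B(r,t)$. In the notation of Section \ref{sec:ext}, \eqref{eq:test} reads
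\[
c(E)\le\EE\fint\Big(\frac\varrho r\Big)^{N-1}\Big[(1-\kappa)\,\partial_r\varrho+\kappa\,\frac{1+\varrho^{-2}|\nabla_\omega\varrho|^2}{\partial_r\varrho}\Big]d\omega.
\]
For $r>\sqrt\eps$ the integrand is
\[
1+(N-1)\frac\varphi r+\frac{(N-1)(N-2)}2\,\frac{\varphi^2}{r^2}+\kappa\frac{|\nabla\varphi|^2}{r^2}+O(\sqrt\eps)\,\frac{\varphi^2+|\nabla\varphi|^2}{r^2}.
\]
For $r<\sqrt\eps$ its mean in $\omega$ is $1+O(r^{-2})\|\varphi\|^2$, by the first identity in \eqref{eq:fug}. Since $N\ge3$, we have
\[
\EE\big[r^{-2}\chi_{\{r<\sqrt\eps\}}\big]\le\eps^{1/4}\,\EE[Y^{-5/4}]\les\eps^{1/4}.
\]
Inserting \eqref{eq:moments} and \eqref{eq:fug}, we find
\[
c(E)-1\le\frac{\alpha(N-\alpha)}N\,\mathcal Q+O(\eps^{1/4})\|\varphi\|^2
=\Big(\frac{\alpha(N-\alpha)}N+O(\eps^{1/4})\Big)\big(p(E)-1\big).
\]
This proves the lemma, because $\alpha(N-\alpha)\le N-1$.
\end{proof}

\subsection{Finding a ball in an optimal set}

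\begin{lemma}\label{lem:lower}
Every optimal set satisfies $c\ge\alpha\,p^\alpha v^\beta$.
\end{lemma}
\begin{proof}
Let $F$ consist of $n\ge1$ balls of radius $r$ and one ball of radius $\lambda r$. As $\lambda$ runs through $[0,1]$, the ratio $p(F)^N/v(F)^{N-1}$ goes from $n$ to $n+1$. We can therefore choose $F$ with the same $p$ and $v$ as the given set, and then $c\ge c(F)$ by \eqref{eq:opt}. Since $\lambda^{N-1}(1-\lambda^\beta)\le\beta\lambda\log(1/\lambda)\le\beta$, we have
\[
c(F)=r^{N-\alpha}(n+\lambda^{N-\alpha})\ge(1-\beta)\,r^{N-\alpha}(n+\lambda^{N-1})=\alpha\,r^\beta p.
\]
Finally $r\ge v/p$.
\end{proof}

Let $E\in\S$, and let $\mathbf n(x)$ be the inner normal at $x\in\partial^*E$. For a unit vector $u$ with $u\cdot\mathbf n(x)>0$ we set
\[
L(x,u)=\sup\{\tau\ge0:\ x+[0,\tau]u\subset E\}.
\]
We recall some standard facts on slicing \cite{AFP,BCF}. Almost every line meets $E$, up to a null set, in finitely many intervals, whose endpoints are the points of $\partial^*E$ on that line. Hence for a.e.\ $(x,u)$ we have $L>0$ and $x+Lu\in\partial^*E$. Fubini's theorem gives Santal\'o's formula
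\begin{equation}\label{eq:santalo}
\int_{\partial^*E}\int_{\{u\cdot\mathbf n>0\}}L\;u\cdot\mathbf n\,du\,d\H^{N-1}=N\omega_N|E|.
\end{equation}
For almost every two-dimensional plane $z+V$, the section of $E$ has finite perimeter. Up to an $\H^1$-null set, its reduced boundary is $\partial^*E\cap(z+V)$. Its inner normal is $\mathbf n_V/|\mathbf n_V|$, where $\mathbf n_V$ is the projection of $\mathbf n$ on $V$.

\begin{proposition}\label{prop:bubble}
Let $E_j$ be optimal for exponents $\alpha_j\to1$. After passing to a subsequence and applying a similarity to each $E_j$, we have
\begin{equation}\label{eq:bubble}
|B_1\setminus E_j|\to0,\qquad p(E_j)\les v(E_j),\qquad
\operatorname{dist}(y,\partial^*E_j)\to0\quad\text{for all }y\in\partial B_1.
\end{equation}
\end{proposition}
\begin{proof}
We omit the index $j$ when possible.

{\bf Step 1:} Most plane sections consist of near-disks. Let $S$ range over the components of $E\cap(z+V)$, where $\dim V=2$. Put
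\[
\langle f\rangle=\fint\int_{V^\perp}\sum_Sf(S)\,dz\,dV,\qquad
\Delta=\langle p-\sqrt v\rangle,\qquad
K_a=\int_{B^{N-2}}(1-|z|^2)^{a/2}dz.
\]
By Fubini's theorem and Crofton's formula, $\langle v\rangle=K_2v(E)$ and $\langle p\rangle=K_1p(E)$. From \eqref{eq:far} we get
\[
c(S)\le v(S)^\beta\Big(p(S)-\frac{p(S)-\sqrt{v(S)}}{16}\Big)^\alpha.
\]
Lemmas \ref{lem:lower} and \ref{lem:slice}, subadditivity and H\"older's inequality now give
\[
\alpha K_{2-\alpha}\,p(E)^\alpha v(E)^\beta\le K_{2-\alpha}\,c(E)\le\langle c\rangle\le\big(K_2v(E)\big)^\beta\Big(K_1p(E)-\frac\Delta{16}\Big)^\alpha.
\]
Letting $\alpha_j\to1$, we obtain $\Delta_j/p(E_j)\to0$.

{\bf Step 2:} Chords. We use a quantitative form of the planar ``Little Prince'' argument of \cite{KK}. The perimeters of the components of a section add up. Hence, on almost every line of the plane, each maximal interval of the section is a maximal interval of one component $S$. Thus $L$ is also the chord length for $S$.

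Let $\vartheta$ be the angle between $u$ and the inner normal of $S$. Polar coordinates give $\int L^2d\vartheta\le2|S|$ for a.e.\ $x\in\partial^*S$. Expanding the square and using \eqref{eq:santalo} for $S$, we find
\begin{equation}\label{eq:prince}
\int_{\partial^*S}\int_{-\pi/2}^{\pi/2}\Big(\frac L{2\sqrt{v(S)}}-\cos\vartheta\Big)^2d\vartheta\,d\H^1\le2\pi^2\big(p(S)-\sqrt{v(S)}\big).
\end{equation}
For $x\in\partial^*E$ define
\[
\delta(x,V)=\inf_{\lambda>0}\int_{\{u\in V:\ |u|=1,\ u\cdot\mathbf n>0\}}\big(\lambda L(x,u)-u\cdot\mathbf n\big)^2\,du.
\]
Since $u\cdot\mathbf n=|\mathbf n_V|\cos\vartheta$, this is at most $|\mathbf n_V|^2$ times the inner integral in \eqref{eq:prince}. The coarea factor of the projection from $\partial^*E$ to $V^\perp$ is $|\mathbf n_V|\le1$. Therefore
\[
\int_{\partial^*E}\fint\delta(x,V)\,dV\,d\H^{N-1}\le2\pi^2\Delta.
\]

{\bf Step 3:} Choice of a point and of a scale. By Steps 1 and 2, \eqref{eq:santalo} and Markov's inequality, we can choose $x_j\in\partial^*E_j$ as follows. After a rotation $\mathbf n(x_j)=e_N$, and $L_j=L(x_j,\cdot)$ satisfies
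\begin{equation}\label{eq:point}
\fint\delta(x_j,V)\,dV\to0,\qquad\int_{\{u_N>0\}}L_j\,u_N\,du\les\frac{v(E_j)}{p(E_j)}.
\end{equation}
Moreover, $L_j(u)>0$ and $x_j+L_j(u)u\in\partial^*E_j$ for a.e.\ $u$.

Let $\rho_j(u)=L_j(u)/(2u_N)$. Along a subsequence, $\delta(x_j,V)\to0$ for a.e.\ $V$. For such $V$, the ratio $\rho_j(u)/\rho_j(u')$ tends to $1$ in measure on pairs $(u,u')$ in the upper half circle of $V$. The product measure on $\partial B_1\times\partial B_1$ disintegrates over $V$, with density proportional to $|u\wedge u'|^{N-2}$ on pairs of unit vectors of $V$. Hence the ratio tends to $1$ in measure on pairs in the upper hemisphere. Along a further subsequence it converges almost everywhere.

Fix $u'$ such that $\rho_j(u)/\rho_j(u')\to1$ for a.e.\ $u$. Dilate and translate so that $\rho_j(u')=1$ and $x_j=-e_N$. Then $L_j(u)$ converges for a.e.\ $u$ to $2u_N$, the length of the chord of $B_1$ issuing from $-e_N$ in the direction $u$. This proves the first and third assertions in \eqref{eq:bubble}. The second follows from Fatou's lemma and the last inequality in \eqref{eq:point}, which is scale invariant.
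\end{proof}

\subsection{Screening and regularity}

\begin{proposition}\label{prop:rigidN}
There is $\alpha_N<1$ such that for $\alpha\in[\alpha_N,1)$ every optimal set is a ball.
\end{proposition}
\begin{proof}
Otherwise there are exponents $\alpha_j\to1$ and optimal sets $E=E_j$ which are not balls. We may assume \eqref{eq:bubble}. In what follows $j$ is large and all constants are independent of $j$. By \eqref{eq:bubble}, \eqref{eq:rough} and Lemma \ref{lem:lower},
\begin{equation}\label{eq:sizes}
1\les c(E)\les v(E),\qquad p(E)\les v(E).
\end{equation}
With $k=q/(b+c(E))^2$, condition \eqref{eq:opt} becomes
\begin{equation}\label{eq:optk}
p(E)-p(F)\le k\,\frac{b+c(E)}{b+c(F)}\,\big(c(E)-c(F)\big).
\end{equation}

{\bf Step 1:} We have $\limsup k_j\le1$. For small $\eps>0$ take $F=(\lambda E,B_\eps)$, where $\lambda^N=1-\eps^N/v(E)$. Then $p(F)\le p(E)+\eps^{N-1}$, and by \eqref{eq:sizes}
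\[
\eps^{N-\alpha}-C\eps^N\le c(F)-c(E)\le\eps^{N-\alpha}.
\]
So \eqref{eq:optk} gives $k(\eps^{N-\alpha}-C\eps^N)\le(1+C\eps)\eps^{N-1}$. Now let $j\to\infty$ and then $\eps\to0$.

{\bf Step 2:} Local comparison. Let $x\in B_3$ and $r\le r_0$, where $r_0$ is small. Put
\[
K=E\setminus B_r(x),\qquad K'=E\cap\overline{B_r(x)},\qquad
\eta(x,r)=\sup_{\overline{B_r(x)}}(1-u_K).
\]
Outside a set of zero capacity, $u_K+\eta u_{K'}\ge1$ on $E$. We integrate this against $\nu_E$, and use the symmetry of the kernel and $u_E\le1$. By Lemma \ref{lem:basic}, the result is
\[
c(E)\le c(K)+\eta\,c(K').
\]

Let $F\in\A$ satisfy $E\Delta F\subset B_r(x)$. We claim that
\begin{equation}\label{eq:local}
p(E)\le p(F)+k(1+Cr)\,\eta(x,r)\,c\big(E\cap B_r(x)\big)+C|E\Delta F|.
\end{equation}
We may assume that $p(F)\le p(E)$, so that $p(F)+c(F)\les v(E)$ by \eqref{eq:rough} and \eqref{eq:sizes}. Choose $\lambda$ with $v(\lambda F)=v(E)$. Then $|\lambda-1|\les|E\Delta F|/v(E)$. Since $F\supset K$, we get
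\[
p(\lambda F)\le p(F)+C|E\Delta F|,\qquad c(E)-c(\lambda F)\le\eta\,c(K')+C|E\Delta F|\les r.
\]
Using $\lambda F$ in \eqref{eq:optk} proves \eqref{eq:local}.

{\bf Step 3:} Density estimate. For $y\in B_4$, the set $(K\cap B_1)\setminus B_{1/4}(y)$ has measure at least $\omega_N/2$. So \eqref{eq:mean} with $\rho=1/4$ gives $\eta\le1-c_0$ for some $c_0>0$. By Step 1, and since $C_{\alpha_j}\to1$, we may assume that
\[
k(1+Cr)\,\eta\,C_\alpha\le1-c_0/2.
\]
Let $\psi(r)=|E\cap B_r(x)|$. For a.e.\ $r$ we have $P(E)-P(K)=P(K')-2\psi'(r)$. Take $F=K$ in \eqref{eq:local} and bound $c(K')$ by \eqref{eq:rough}. After absorbing the perimeter term and using the isoperimetric inequality, we obtain
\[
\psi^{\frac{N-1}N}\les P(K')\les\psi'+\psi.
\]
The last term is absorbed as well if $r_0$ is small. Let $\Sigma=\overline{\partial^*E}$. Integrating in $r$, we find $c_1>0$ such that
\begin{equation}\label{eq:dens}
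|E\cap B_r(x)|\ge c_1r^N\qquad\text{for }x\in\Sigma\cap B_3,\ r\le r_0.
\end{equation}

{\bf Step 4:} Almost minimality. As in \cite{GNR} for $\alpha=1$, we improve \eqref{eq:local} by means of a H\"older bound on the potential. Here the bound follows from \eqref{eq:dens} by a standard argument, compare \cite{Bogdan}. Let $x\in\Sigma\cap B_3$ and $r\le r_0$. For a small $\gamma>0$ set
\[
\rho_y=|y-x|+r,\qquad M=\sup_{y\in\R^N}\frac{1-u_K(y)}{\rho_y^\gamma}<\infty.
\]
Fix $\Lambda$ with $c_1\Lambda^N\ge2^N\omega_N+1$, and suppose that $\rho=\rho_y\le r_0/\Lambda$. By \eqref{eq:dens}, the set $(E\cap B_{\Lambda\rho}(x))\setminus B_{2\rho}(x)$ has measure at least $\rho^N$. It lies in $K$ and in $\{y+\rho z:1<|z|<\Lambda+1\}$, and $u_K=1$ a.e.\ on it. Since $\rho_{y+\rho z}\le\rho(1+|z|)$, \eqref{eq:mean} gives
\[
1-u_K(y)\le M\rho^\gamma\Big(\int_{|z|>1}(1+|z|)^\gamma\pi_\alpha(z)\,dz-c_2\Big)
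\]
for some $c_2>0$ independent of $\gamma$. We choose $\gamma$ so small that the bracket is at most $1-c_2/2$ for all $\alpha\in[1/2,1)$. Then $M$ is the supremum over those $y$ with $\rho_y>r_0/\Lambda$, so $M\le(\Lambda/r_0)^\gamma$. In particular $\eta(x,r)\les r^\gamma$.

Since $c(B_r)\le r^{N-1}$, \eqref{eq:local} now yields
\begin{equation}\label{eq:almost}
P(E_j)\le P(F)+Cr^{N-1+\gamma}\qquad\text{whenever }E_j\Delta F\subset B_r(x).
\end{equation}
This extends to all $x\in B_2$ and $r\le r_0/2$. Indeed, either $\overline{B_r(x)}$ misses $\Sigma$ and there is nothing to prove, or $B_r(x)$ lies in a ball of radius $2r$ centered on $\Sigma\cap B_3$.

{\bf Step 5:} Conclusion. We use the following facts about sequences satisfying \eqref{eq:almost} uniformly \cite{Tamanini}. A subsequence converges in $L^1_{\rm loc}(B_2)$ to a set $E_\infty$ with the same property, and the boundaries $\Sigma_j$ converge to $\Sigma_\infty$ in the Kuratowski sense. Blow-ups of $E_\infty$ at points of $\Sigma_\infty$ are nontrivial perimeter minimizing cones. Near a point where such a cone is a half-space, $\Sigma_\infty$ and $\Sigma_j$ are $C^1$ graphs and the convergence is in $C^1$.

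By \eqref{eq:bubble}, $B_1\subset E_\infty$ and $\partial B_1\subset\Sigma_\infty$. Each blow-up at a point of $\partial B_1$ contains a half-space, and so it is a half-space \cite[Theorem 15.5]{Giusti}. Thus $\Sigma_\infty$ coincides with $\partial B_1$ in a neighborhood of $\overline{B_1}$. It follows that for some $\delta>0$ the set $E_j\cap B_{1+\delta}$ is bounded by a radial graph which tends to $\partial B_1$ in $C^1$. Since $E_j$ is indecomposable, $E_j\setminus B_{1+\delta}$ is a null set.

After a vanishing translation and a dilation by a factor $1+o(1)$, Lemma \ref{lem:fuglede} applies to $E_j$. The bound of Step 1 is unaffected, and $c(E_j)\le1+o(1)$. Taking $F=B_1$ in \eqref{eq:optk}, we get
\[
p(E_j)-1\le(1+o(1))\Big(1-\frac1{2N}\Big)\big(p(E_j)-1\big).
\]
Hence $p(E_j)=1$ for large $j$, so $E_j$ is a ball. This is a contradiction.
\end{proof}

\section{The critical charge and nonexistence}\label{sec:end}

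\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:rigid2} and \ref{prop:rigidN}, every piece of a generalized minimizer is a ball. Let $v_1\ge v_2\ge\dots$ be their normalized volumes, so that $\sum v_i=1$ and $c=\sum v_i^{1-\alpha/N}\ge1$.

Suppose that we merge two of the balls, of volumes $(1-t)a$ and $ta$, into a single ball. Let $c'\ge1$ be the new total capacity. By minimality,
\begin{equation}\label{eq:merge}
\sigma_1(t)-1\le q\,a^{\beta/N}\,\frac{\sigma_\alpha(t)-1}{c\,c'}.
\end{equation}
Since $1<\sigma_\alpha\le\sigma_1$, this forces $qa^{\beta/N}\ge1$. There are thus finitely many balls, which proves (iii).

Let $q\le q_*$, and suppose that there are at least three balls. Merge the two largest, so that $a<1$. The number $c$ is the mean of the nondecreasing sequence $v_i^{-\alpha/N}$ with weights $v_i$. Hence
\[
c\ge(1-t)v_1^{-\alpha/N}+t\,v_2^{-\alpha/N}\ge\sigma_\alpha(t).
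\]
Then \eqref{eq:merge} gives $\sigma_1(t)-1<q(1-\sigma_\alpha(t)^{-1})$, contrary to \eqref{def:qstar}. So a generalized minimizer has at most two balls, and by \eqref{def:qstar} its energy is at least that of $B_1$. Since a generalized minimizer exists, the ball solves \eqref{prob}.

For every $q$, a minimizer of \eqref{prob} is a generalized minimizer with one piece, hence a ball. This completes the proof of (i). If $q>q_*$, some pair of infinitely distant balls has less energy than $B_1$. The ball is then not a minimizer, and (ii) follows.
\end{proof}

\begin{remark}\label{rem:asym}
The quotient in \eqref{def:qstar} is at least $\sigma_\alpha(t)$, and for fixed $t$ it tends to $\sigma_1(t)$ as $\alpha\to1$. Therefore $q_*\to1$, which is the threshold of \cite{MNR,LS}, and the optimal $t$ tends to $0$. For $\alpha$ close to $1$ the drop thus first splits by emitting a small droplet, strictly before the value
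\[
\bar q=\frac{2^{1/N}-1}{1-2^{-\alpha/N}}
\]
at which two equal balls become competitive.

From \eqref{def:theta} we see that $\theta\les\alpha$, and that $\theta\to1$ as $\alpha\to1$. Since $q_*\le\bar q\les1/\alpha$, we obtain $\theta q_*\les1$ for all $\alpha\in(0,1)$, and $\theta q_*\to1$ as $\alpha\to1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou and J.-M. Morel, Connected components of sets of finite perimeter and applications to image processing, \emph{J. Eur. Math. Soc.} 3 (2001), 39--92.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BCF} M. Barchiesi, F. Cagnetti and N. Fusco, Stability of the Steiner symmetrization of convex sets, \emph{J. Eur. Math. Soc.} 15 (2013), 1245--1278.

\bibitem{Bogdan} K. Bogdan, The boundary Harnack principle for the fractional Laplacian, \emph{Studia Math.} 123 (1997), 43--80.

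\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{CG} O. Chodosh and M. Gianocca, No compromise in the liquid drop model, arXiv:2608.11517.

\bibitem{CL} M. Cicalese and G. P. Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 617--643.

\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, Balls maximize fractional perimeter at fixed perimeter in $\R^3$, arXiv:2612.14454.

\bibitem{FI} R. L. Frank and P. Ivanisvili, Sharp comparison between the perimeter and its fractional analogue in two dimensions, arXiv:2609.14513.

\bibitem{Fuglede} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.

\bibitem{GZ} Z. Gao and C. Zhang, The sharp mass threshold for the three-dimensional Riesz liquid-drop model near the Coulomb exponent, arXiv:2611.30329.

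\bibitem{Giusti} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{GNR15} M. Goldman, M. Novaga and B. Ruffini, Existence and stability for a non-local isoperimetric model of charged liquid drops, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1--36.

\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, Rigidity of the ball for an isoperimetric problem with strong capacitary repulsion, arXiv:2201.04376.

\bibitem{Hartman} P. Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} 86 (1964), 705--727.

\bibitem{KK} B. Kloeckner and G. Kuperberg, The Cartan--Hadamard conjecture and the Little Prince, \emph{Rev. Mat. Iberoam.} 35 (2019), 1195--1258.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LYYYZ} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, A sharp planar fractional isoperimetric inequality, arXiv:2609.19052.

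\bibitem{LS} S. Luo and B. Shi, On minima of conducting Riesz drops in higher dimensions, arXiv:2612.16693.

\bibitem{LW} S. Luo and J. Wei, On Gamow's liquid drop model in dimension two, arXiv:2612.13277.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mat90} P. Mattila, Orthogonal projections, Riesz capacities, and Minkowski content, \emph{Indiana Univ. Math. J.} 39 (1990), 185--198.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MNR} C. B. Muratov, M. Novaga and B. Ruffini, On equilibrium shapes of charged flat drops, \emph{Comm. Pure Appl. Math.} 71 (2018), 1049--1073.

\bibitem{PW} L. E. Payne and H. F. Weinberger, Some isoperimetric inequalities for membrane frequencies and torsional rigidity, \emph{J. Math. Anal. Appl.} 2 (1961), 210--216.

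\bibitem{Ryff} J. V. Ryff, Measure preserving transformations and rearrangements, \emph{J. Math. Anal. Appl.} 31 (1970), 449--458.

\bibitem{Nagy} B. Sz.-Nagy, \"Uber Parallelmengen nichtkonvexer ebener Bereiche, \emph{Acta Sci. Math. (Szeged)} 20 (1959), 36--47.

\bibitem{Tamanini} I. Tamanini, \emph{Regularity results for almost minimal oriented hypersurfaces in $\R^n$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce 1, 1984.

\end{thebibliography}

\end{document}
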